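\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Soft edge scaling by a M\"obius map]{Optimal soft edge scaling for the even $\beta$ ensembles by a M\"obius change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forrester and Trinh showed that for even $\beta$ the suitably centred soft edge densities of the Gaussian and Laguerre $\beta$ ensembles differ from their limit by $O(N^{-2/3})$. They compute a term of order $N^{-1/3}$ in each of three cases and then cancel it. We give a simpler proof, in which a M\"obius change of variables removes this term from the integrand and leaves a single estimate for a function of one variable. The estimate is uniform in the Laguerre parameter $a$. It therefore covers $a$ fixed, $a$ proportional to $N$ and, on letting $a\to\infty$, the Gaussian weight.
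\end{abstract}

\maketitle

\section{Introduction}

Near the largest eigenvalue, the statistics of a large random matrix depend on little except the Dyson index $\beta$; see e.g.~\cite{Fo10,BEY14}. The speed at which this soft edge limit is approached does depend on the centring. A natural first choice often leaves an error of order $N^{-1/3}$, which a small shift reduces to $O(N^{-2/3})$. The faster rate was obtained for the classical complex ensembles in \cite{Ch06,EK06,FT18}, and for the real ones in \cite{JM12,Ma12}.

Our subject is the corresponding result for the $\beta$ ensembles, whose eigenvalue probability density is
\begin{equation}\label{pdf}
\frac1{Z_N}\prod_{l=1}^N w_\beta(x_l)\prod_{j<k}|x_k-x_j|^\beta,
\qquad
w_\beta(x)=\begin{cases}e^{-\beta x^2/2},&\text{Gaussian},\\
x^{\beta a/2}e^{-\beta x/2}\chi_{x>0},&\text{Laguerre}.\end{cases}
\end{equation}
Throughout, $\beta$ is a fixed positive even integer and $a>-2/\beta$. The one-point densities, of total mass $N$, are denoted $\rho^G_{N,\beta}$ and $\rho^{(L,a)}_{N,\beta}$. To describe their soft edge limit, put
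\begin{equation}\label{J}
J_c[G]=\frac1{(2\pi)^\beta}\int_{\mathbb R^\beta}\prod_{j=1}^\beta G(c+it_j)\prod_{j<k}|t_k-t_j|^{4/\beta}\,dt_1\cdots dt_\beta,
\qquad \A_x(v)=e^{v^3/3-xv}.
\end{equation}
The limit, found by Desrosiers and Forrester \cite{DF06}, is the entire function
\begin{equation}\label{lim}
\rho_{\infty,\beta}(x)=C_\beta\,J_1[\A_x],\qquad
C_\beta=\frac1{2\pi}\Big(\frac{4\pi}\beta\Big)^{\beta/2}\Gamma(1+\beta/2)\prod_{j=1}^\beta\frac{\Gamma(1+2/\beta)}{\Gamma(1+2j/\beta)}.
\end{equation}
We have written their integral in an absolutely convergent form; see Remark \ref{R1}. With
\[
\delta=\frac12-\frac1\beta,
\]
the two main theorems of Forrester and Trinh \cite{FT19} are as follows.

\begin{theorem}\label{T1}
Let $a$ be fixed. As $N\to\infty$, uniformly for bounded $x$, both
\[
\frac1{\sqrt2N^{1/6}}\,\rho^G_{N,\beta}\Big(\sqrt{2N}+\frac{\delta}{\sqrt{2N}}+\frac x{\sqrt2N^{1/6}}\Big)
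\quad\text{and}\quad
2(2N)^{1/3}\rho^{(L,a)}_{N,\beta}\big(4N+2a+2(2N)^{1/3}x\big)
\]
equal $\rho_{\infty,\beta}(x)+O(N^{-2/3})$.
\end{theorem}

\begin{theorem}\label{T2}
Fix $\alpha\ge0$, and set $\eta=\sqrt{1+\alpha}$ and $b=(1+\eta)^4/(8\eta)$. As $N\to\infty$, uniformly for bounded $x$,
\[
2(bN)^{1/3}\rho^{(L,\alpha N)}_{N,\beta}\Big(N(1+\eta)^2+\frac{\alpha\delta}\eta+2(bN)^{1/3}x\Big)=\rho_{\infty,\beta}(x)+O(N^{-2/3}).
\]
\end{theorem}

The proof in \cite{FT19} starts from two duality formulas, one for each weight, which express the density as a $\beta$-dimensional integral. A saddle point expansion is made in each of the three cases, using the contour deformations of \cite{DF06}. Two integration by parts identities show that the $N^{-1/3}$ term is a multiple of $\rho'_{\infty,\beta}$, and a further expansion absorbs it into the centring. Later, Bornemann \cite{Bo24,Bo25} obtained higher order expansions for $\beta=1,2,4$. Forrester, Rahman and Shen \cite{FRS26} studied these, and the Gaussian case with $\beta=6$, through differential equations. We know of no proof other than that of \cite{FT19} which covers every even $\beta$.

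We will deduce both theorems from one stronger statement.

\begin{theorem}\label{T3}
Let $m=N+\delta$, $p=N+a-\delta$, and
\[
\mu=(\sqrt m+\sqrt p)^2,\qquad \sigma=(\sqrt m+\sqrt p)\Big(\frac1{\sqrt m}+\frac1{\sqrt p}\Big)^{1/3}.
\]
As $N\to\infty$, uniformly for bounded $x$ and for all $a>-2/\beta$,
\[
\sigma\rho^{(L,a)}_{N,\beta}(\mu+\sigma x)=\rho_{\infty,\beta}(x)+O(N^{-2/3}).
\]
\end{theorem}

The idea is that a M\"obius map changes a product of differences only by one-body factors. Such a map has three parameters. Two of them locate and scale the double saddle point, and the third removes the quartic term of the phase. The one-body factor is then a translate of $\A_x$ up to $O(N^{-2/3})$, and translation does not change \eqref{J}. So there is no $N^{-1/3}$ term to identify, and no integration by parts. All contours are lines or circles, on which the product of differences stays nonnegative, so it never has to be continued analytically.

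The results we quote are three exact finite $N$ formulas, all of which \cite{FT19} also uses: the Laguerre duality, and the Selberg and Morris integrals. No asymptotic result of \cite{DF06} or \cite{FT19} is assumed.

Several ingredients have precedents. M\"obius covariance is familiar from the passage between the circular and Cauchy ensembles \cite{Fo10}, and the two identities of \cite{FT19} are infinitesimal forms of the invariances used here. Bringing a phase to cubic form goes back to Chester, Friedman and Ursell \cite{CFU57}. Constants of the form $\mu,\sigma$ appear for the classical $\beta$ in \cite{EK06,Ma12,Bo24}, and the variable $N+\delta$ in \cite{Bo25,FRS26}. The quantities $h^2$ and $1-r^2$ below correspond to Bornemann's parameters $h$ and $\tau$. He also considers the Gaussian case as a limit of the Laguerre case at fixed $N$, and notes in \cite{Bo25} that a proof on these lines requires a uniform estimate.

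Section \ref{S2} contains the exact formulas. Theorem \ref{T3} and its two Laguerre consequences are proved in Section \ref{S3}, and the Gaussian case is deduced in Section \ref{S4}. Section \ref{S5}, which the theorems do not need, gives the $N^{-2/3}$ term explicitly and checks it for $\beta=2$.

\section{Integrals over lines and circles}\label{S2}

Set
\[
\gamma=2/\beta=1-2\delta,\qquad \kappa=1+\gamma(\beta-1)=3-\gamma,\qquad \|G\|=\sup_{\Re v=1}|v|^{2\kappa}|G(v)|.
\]

\begin{proposition}\label{P1}
{\rm(i)} If $\|G\|,\|H\|\le M$, then $|J_1[G]-J_1[H]|\le\beta M^{\beta-1}\|G-H\|$.

{\rm(ii)} If $G$ is holomorphic in an open vertical strip and $(1+|v|)^{2\kappa}G(v)$ is bounded there, then $J_c[G]$ has the same value for every $c$ in the strip.
\end{proposition}

\begin{proof}
With $v_j=1+it_j$ we have $|t_k-t_j|\le|v_j||v_k|$. The product of differences in \eqref{J} is therefore at most $\prod_j|v_j|^{2\kappa-2}$. Since $\int|1+it|^{-2}dt=\pi$, we obtain (i) by replacing $G$ with $H$ one factor at a time.

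In (ii), the same bound shows that $J_c[G]$ is holomorphic in $c$. Adding an imaginary number to $c$ only translates all the $t_j$ together. So $J_c[G]$ is constant on vertical lines, and hence constant.
\end{proof}

\begin{remark}\label{R1}
In \cite{DF06,FT19} the integral in \eqref{lim} is written on the imaginary axis, where it is oscillatory. If a convergence factor $e^{\varepsilon v^2}$ is inserted, (ii) moves the line to $\Re v=1$, and $\varepsilon\to0^+$ gives $J_1[\A_x]$. For $\beta=2$, \eqref{lim} is $\Ai'(x)^2-x\Ai(x)^2$, as it should be. (The overall minus sign printed in the definition of $K_{\beta,\beta}$ in \cite{FT19} must be omitted when the differences are taken in absolute value.)
\end{remark}

For the rest of this section and the next, the weight is the Laguerre one and $N\ge2$. Write $\langle\cdot\rangle$ for the average over the ensemble with $N-1$ eigenvalues. For $\lambda>0$, \eqref{pdf} gives
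\begin{equation}\label{dens}
\rho^{(L,a)}_{N,\beta}(\lambda)=\frac{NZ_{N-1}}{Z_N}\,(\lambda^ae^{-\lambda})^{\beta/2}\Big\langle\prod_{l=1}^{N-1}(\lambda-x_l)^\beta\Big\rangle.
\end{equation}
The Laguerre form of the Selberg integral \cite[Ch.~4]{Fo10} is
\begin{equation}\label{selberg}
Z_N=\gamma^{N(1+\beta(a+N-1)/2)}\prod_{j=1}^N\frac{\Gamma(1+j\beta/2)\,\Gamma(1+(a+j-1)\beta/2)}{\Gamma(1+\beta/2)}.
\end{equation}
Define the circular analogue of \eqref{J}, and a function holomorphic off $\{0\}\cup[1,\infty)$, by
\begin{gather*}
T[g]=\frac1{(2\pi)^\beta}\int_{[-\pi,\pi]^\beta}\prod_{j=1}^\beta g(e^{i\theta_j})\prod_{j<k}|e^{i\theta_k}-e^{i\theta_j}|^{2\gamma}\,d\theta_1\cdots d\theta_\beta,\\
f(u)=e^{\lambda u}u^{1-N}(1-u)^{N+a-2+\gamma}.
\end{gather*}
The Laguerre duality of \cite{Fo94} (see also \cite[Prop.~13.2.5 and Exercises 13.1 q.4]{Fo10} and \cite[\S3.2]{DF06}) states that the average in \eqref{dens} is $T[f]$ times a constant independent of $\lambda$. By rotation invariance, only the terms of total degree zero in the Laurent series of $\prod_jf(u_j)$ contribute to $T[f]$. Comparing coefficients of $\lambda^{\beta(N-1)}$ therefore fixes the constant:
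\begin{equation}\label{dual}
\Big\langle\prod_{l=1}^{N-1}(\lambda-x_l)^\beta\Big\rangle=\frac{T[f]}{T[e^uu^{1-N}]},\qquad
T[e^uu^{1-N}]=\prod_{j=0}^{\beta-1}\frac{\Gamma(1+(j+1)\gamma)}{\Gamma(1+\gamma)\Gamma(N+j\gamma)}.
\end{equation}
The second formula is the leading coefficient in $A$ of the Morris integral \cite[Ch.~4]{Fo10},
\[
T\big[(1+u)^A(1+1/u)^{N-1}\big]=\prod_{j=0}^{\beta-1}\frac{\Gamma(A+N+j\gamma)\,\Gamma(1+(j+1)\gamma)}{\Gamma(A+1+j\gamma)\,\Gamma(N+j\gamma)\,\Gamma(1+\gamma)}.
\]

The next proposition converts $T[f]$ into an integral over a line, with a free choice of M\"obius map.

\begin{proposition}\label{P2}
Let $U(v)=R\,(v_+-v)/(v-v_-)$, where $v_-<1<v_+$, $R>0$ and $U(1)<1$. We have
\begin{equation}\label{mob}
T[f]=J_1\big[f(U)\,(-U'/U)^\kappa\big].
\end{equation}
\end{proposition}

\begin{proof}
The function $-U'/U=(v_+-v)^{-1}+(v-v_-)^{-1}$ is independent of $R$ and is $O(|v|^{-2})$ at infinity. It has positive real part for $v_-<\Re v<v_+$, and we take its principal power. The line $\Re v=1$ is mapped to the circle with diameter $[-R,U(1)]$, which avoids $\{0\}\cup[1,\infty)$. So the right side of \eqref{mob} is analytic in $R$ on the interval where $0<U(1)<1$, and it is enough to treat small $R$.

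For small $R$, $U$ maps a strip containing $1$ and $c=(v_++v_-)/2$ into a compact subset of $0<|u|<1$. Proposition \ref{P1}(ii) then replaces $J_1$ by $J_c$. On the line $v=c+it$ we have $U=Re^{i\theta}$ with $\theta=-2\arctan(t/(v_+-c))$, and
\[
-U'/U=|\theta'(t)|,\qquad |e^{i\theta_k}-e^{i\theta_j}|^2=|\theta'(t_j)\theta'(t_k)|\,(t_k-t_j)^2.
\]
As $\kappa=1+\gamma(\beta-1)$, the integral becomes $T[f(R\,\cdot)]$. This equals $T[f]$, since only terms of total degree zero contribute.
\end{proof}

\section{The Laguerre $\beta$ ensemble}\label{S3}

\subsection*{The case of general $a$}
Here $x$ is bounded and $N$ is large. The implied constants and the threshold for $N$ depend only on $\beta$ and the bound for $x$, and not on $a$. Put
\[
r=\frac{\sqrt p-\sqrt m}{\sqrt p+\sqrt m},\qquad h=\frac12\Big(\frac1{\sqrt m}+\frac1{\sqrt p}\Big)^{2/3},\qquad s=h+\frac r2,\qquad q=h-\frac r2 .
\]
From the definitions,
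\begin{equation}\label{id}
m=\tfrac14\mu(1-r)^2,\quad p=\tfrac14\mu(1+r)^2,\quad \sigma=\mu(1-r^2)h^2,\quad \mu(1-r^2)^2h^3=2,\quad \sigma^3\sqrt{mp}=\mu^2.
\end{equation}
Since $r\mu=p-m=a-2\delta>-1$, we have $h\asymp N^{-1/3}$ and $-h<r<1$. Hence $h/2\le s\le1$ and $|q|\le1/2$.

Write $w=hv$, and choose $u=U(v)$ to be given by either of the equivalent formulas
\begin{equation}\label{U}
u=\frac{1-r}2\cdot\frac{1+(q-1)w}{1+sw},\qquad 1-u=\frac{1+r}2\cdot\frac{1+(q+1)w}{1+sw}.
\end{equation}
Proposition \ref{P2} applies, with $v_-=-1/(sh)$, $v_+=1/((1-q)h)$ and $0<U(1)<(1-r)/2<1$. The transformed integrand involves the quartic
\begin{equation}\label{D}
D(w)=(1+sw)^2\big((1+qw)^2-w^2\big)=1+4hw+d_2w^2-d_3w^3-d_4w^4,
\end{equation}
where
\[
d_2=6h^2-1-r^2/2,\qquad d_3=2s(1-2hq)\ge h/2,\qquad d_4=s^2(1-q^2)\ge0 .
\]
The map was chosen to make the linear coefficient $2(s+q)=4h$ small. We do not make it zero, because Proposition \ref{P2} needs $s>0$ even when $r\le0$. In the strip $|\Re hv|<2/3$, where $D(hv)\neq0$, define
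\[
\psi(v)=\int_0^v\frac{z^2\,dz}{D(hz)}-\frac{xv}{1+shv}-shx^2,\qquad F(v)=D(hv)^{-\kappa/2}e^{\psi(v)}.
\]
All powers in this strip are taken positive for real $v$.

\begin{proposition}\label{P3}
We have $\sigma\rho^{(L,a)}_{N,\beta}(\mu+\sigma x)=(1+O(h^2))\,C_\beta\,J_1[F]$.
\end{proposition}

\begin{proof}
Let $\lambda=\mu+\sigma x$ and $u_0=(1-r)/2$. The definition of $m$ and $p$ is such that $f(u)=e^{\lambda u}u^{-m+\kappa/2}(1-u)^{p-\kappa/2}$. The integrand in \eqref{mob} is thus
\[
e^{\phi(u)+\sigma xu}\Big(\frac{U'(v)^2}{u(1-u)}\Big)^{\kappa/2},\qquad \phi(u)=\mu u-m\log u+p\log(1-u).
\]
By \eqref{id}, $\phi'(u)=-\mu(u-u_0)^2/(u(1-u))$. From \eqref{U} and \eqref{id} we read off in turn
\[
\sigma(u-u_0)=-\frac v{1+sw},\qquad \frac{U'(v)^2}{u(1-u)}=\frac{\sigma}{\mu D(w)},\qquad \frac d{dv}\phi(U(v))=\frac{v^2}{D(w)} .
\]
Hence
\begin{equation}\label{TF}
T[f]=\Big(e^{\lambda u_0+shx^2}u_0^{-m}(1-u_0)^p(\sigma/\mu)^{\kappa/2}\Big)^\beta J_1[F].
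\end{equation}

It remains to collect the constants. We use Stirling's formula in the form $\Gamma(z+c)=\sqrt{2\pi}\,z^{z+c-1/2}e^{-z}(1+O(1/z))$, and write $\simeq$ for equality up to a factor $1+O(1/N)$. By \eqref{selberg},
\[
\frac{NZ_{N-1}}{Z_N}=\frac{\gamma^{-\beta(m+p-2)/2}\,\Gamma(1+\beta/2)}{\Gamma(\beta(m-\delta)/2)\,\Gamma(\beta(p-\delta)/2)}
\simeq\frac{\Gamma(1+\beta/2)}{2\pi}\big(\gamma\,m^{1/2-m}p^{1/2-p}e^{m+p}\big)^{\beta/2}.
\]
The numbers $N+j\gamma$ in \eqref{dual} have mean $m+\frac12$, so $\prod_j\Gamma(N+j\gamma)\simeq(2\pi m^{2m}e^{-2m})^{\beta/2}$. Substitute these formulas and \eqref{TF} into \eqref{dens} and \eqref{dual}. Using $u_0^2=m/\mu$, $(1-u_0)^2=p/\mu$ and $p-m=r\mu$, we get
\begin{equation}\label{Om}
\sigma\rho^{(L,a)}_{N,\beta}(\lambda)\simeq C_\beta\,\Omega^{\beta/2}J_1[F],\qquad
\Omega=\Big(\sqrt{mp}\;\sigma^{\gamma+\kappa}\mu^{2\delta-\kappa}\Big)(\lambda/\mu)^ae^{-r\sigma x+2shx^2}.
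\end{equation}
The first factor of $\Omega$ is $\sqrt{mp}\,\sigma^3\mu^{-2}=1$. Put $\xi=\sigma x/\mu$, so that $\xi=O(h^2)$ and $\mu\xi^2=2hx^2$ by \eqref{id}. Since $a=r\mu+2\delta$,
\begin{equation}\label{logOm}
\log\Omega=(r\mu+2\delta)\log(1+\xi)-r\mu\xi+2shx^2=2h^2x^2+2\delta\xi+O(h^3),
\end{equation}
which is $O(h^2)$.
\end{proof}

We now come to the one-variable estimate.

\begin{proposition}\label{P4}
Let $G(v)=\A_x(v+shx)$. We have $\|G\|=O(1)$ and $\|F-G\|=O(h^2)$.
\end{proposition}

\begin{proof}
Let $v=1+it$. By conjugation we may suppose $t\ge0$. As $\Re(v+shx)\ge1/2$, we have $G(v)=O(e^{-t^2/2})$, which gives the first claim.

Suppose $t\le h^{-1/3}$. By \eqref{D}, $D(hz)=1+O(h^2|v|^2)$ for $|z|\le|v|$. So both $\psi(v)$ and $\log F(v)$ equal
\begin{equation}\label{local}
\frac{v^3}3-xv+shx(v^2-x)+O(h^2|v|^5)=\frac{(v+shx)^3}3-x(v+shx)+O(h^2|v|^5).
\end{equation}
The error is bounded in this range. Thus $F=G\,(1+O(h^2|v|^5))$, and $|v|^{2\kappa}|F-G|=O(h^2)$.

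To handle larger $t$ we show that $\Re\psi(1+it)$ decreases for $t>0$. Its derivative is $-\Im\psi'(v)$, where
\[
\psi'(v)=\frac{v^2}{D(w)}-\frac x{(1+sw)^2}.
\]
Since $w=h+iht$ lies in the first quadrant, every term of $D/w^2=w^{-2}+4hw^{-1}+d_2-d_3w-d_4w^2$ has imaginary part at most $0$. Keep only the first and fourth terms, and use $|(1+qw)^2-w^2|^2\le8(1+|w|^4)$. This gives
\[
\Im\frac{v^2}{D}=-\frac{|w|^4}{h^2|D|^2}\Im\frac D{w^2}\ge\frac{t\,(2+|w|^4/2)}{|D|^2}\ge\frac t{16|1+sw|^4},
\qquad\text{while}\qquad
\Big|\Im\frac x{(1+sw)^2}\Big|\le\frac{4h|x|\,t}{|1+sw|^4}.
\]
So $\Im\psi'>0$ as soon as $64h|x|<1$.

By this monotonicity and \eqref{local} at $t=h^{-1/3}$, we have $\Re\psi\le-\frac12h^{-2/3}+O(1)$ for all $t\ge h^{-1/3}$. Each of the four linear factors of $D(w)$ has imaginary part at least $h^2t/2$ in modulus, so $|v|^4/|D|=O(h^{-8})$ in this range. Therefore both $|v|^{2\kappa}|F|$ and $|v|^{2\kappa}|G|$ are $O(h^{-4\kappa}e^{-h^{-2/3}/2})$ there, which is smaller than any power of $h$.
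\end{proof}

Propositions \ref{P4} and \ref{P1} give
\[
J_1[F]=J_1[G]+O(h^2),\qquad J_1[G]=J_{1+shx}[\A_x]=J_1[\A_x].
\]
Together with Proposition \ref{P3} and $h\asymp N^{-1/3}$, this proves Theorem \ref{T3}.

The estimate is locally uniform in $x$ and $\rho_{\infty,\beta}$ is smooth. So it remains true when $\mu$ and $\sigma$ are replaced by any $\mu'$ and $\sigma'$ with
\begin{equation}\label{equiv}
(\mu'-\mu)/\sigma=O(1/N),\qquad \sigma'/\sigma=1+O(1/N).
\end{equation}
To specialise it, we use $\mu=2N+a+2\sqrt{mp}$ and $\sigma^3=\mu^2/\sqrt{mp}$.

\subsection*{The case $a=\alpha N$}
Here $mp=\eta^2N^2+\alpha\delta N-\delta^2$. Hence $\mu=N(1+\eta)^2+\alpha\delta/\eta+O(1/N)$ and $\sigma^3=8bN(1+O(1/N))$. This proves Theorem \ref{T2}.

\subsection*{The case $a$ fixed}
Here $mp=N^2+aN+O(1)$. Hence $\mu=4N+2a+O(1/N)$ and $\sigma^3=16N(1+O(1/N))$. This proves the Laguerre part of Theorem \ref{T1}.

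\section{The Gaussian $\beta$ ensemble}\label{S4}

We fix a large $N$ and take the classical limit $a\to\infty$. Put $\lambda=a+\sqrt{2a}\,y$ and $\varepsilon=\sqrt{2/a}\le1$. Up to a constant factor, the Laguerre weight becomes
\[
\exp\Big(-\beta\int_0^y\frac{z\,dz}{1+\varepsilon z}\Big)\chi_{1+\varepsilon y>0}.
\]
This is at most $(1+|y|)^\beta e^{-\beta|y|}$, and it tends locally uniformly to $e^{-\beta y^2/2}$. By dominated convergence in \eqref{pdf},
\[
\sqrt{2a}\,\rho^{(L,a)}_{N,\beta}\big(a+\sqrt{2a}\,y_a\big)\to\rho^G_{N,\beta}(y)\qquad\text{whenever }y_a\to y.
\]
Also $(\mu-a)/\sqrt{2a}\to\sqrt{2m}$ and $\sigma/\sqrt{2a}\to1/(\sqrt2m^{1/6})$. The bound in Theorem \ref{T3} does not depend on $a$, so it passes to the limit:
\[
\frac1{\sqrt2m^{1/6}}\,\rho^G_{N,\beta}\Big(\sqrt{2m}+\frac x{\sqrt2m^{1/6}}\Big)=\rho_{\infty,\beta}(x)+O(N^{-2/3}).
\]
Finally $\sqrt{2m}=\sqrt{2N}+\delta/\sqrt{2N}+O(N^{-3/2})$ and $m^{1/6}=N^{1/6}(1+O(1/N))$. These are changes of the type \eqref{equiv}, so the proof of Theorem \ref{T1} is complete.

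\section{The leading correction and the case $\beta=2$}\label{S5}

Forrester and Trinh also give an integral formula for the $N^{-2/3}$ term in each of their three cases. One more Taylor coefficient in the argument above gives a formula valid in all of them.

\begin{proposition}\label{P5}
Let
\[
P(v)=\Big(1+\frac{r^2}2\Big)\Big(\frac{v^5}5+\frac{\kappa v^2}2\Big)-\frac{r^2}4(xv^3+x^2v)+\delta(1-r^2)x-(v^4+2\kappa v-x^2).
\]
Uniformly for bounded $x$ and for all $a>-2/\beta$, we have
\[
\sigma\rho^{(L,a)}_{N,\beta}(\mu+\sigma x)=\rho_{\infty,\beta}(x)+h^2C_\beta\frac{d}{d\varepsilon}J_1\big[(1+\varepsilon P)\A_x\big]\Big|_{\varepsilon=0}+O(1/N).
\]
\end{proposition}

\begin{proof}
By \eqref{Om}, the left side is $C_\beta J_1[\Omega^{1/2}F](1+O(1/N))$. Let $v=1+it$ with $|t|\le h^{-1/3}$, and let $|z|\le|v|$. By \eqref{logOm} and \eqref{D},
\begin{align*}
\log\Omega^{1/2}&=h^2\big(x^2+\delta(1-r^2)x\big)+O(h^3),\\
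D(hz)&=1+h^2\big(4z-(1+r^2/2)z^2\big)+O(h^3|v|^4),\\
v/(1+shv)&=v-shv^2+r^2h^2v^3/4+O(h^3|v|^4).
\end{align*}
It follows that $\Omega^{1/2}F(v)=G(v)\big(1+h^2P(v+shx)+O(h^3|v|^{10})\big)$. The range $|t|\ge h^{-1/3}$ is negligible, as shown in the proof of Proposition \ref{P4}. Proposition \ref{P1} now gives $J_1[\Omega^{1/2}F]=J_1[(1+h^2P)\A_x]+O(h^3)$, and we expand this polynomial in $h^2$.
\end{proof}

The changes \eqref{equiv} affect only the $O(1/N)$ remainder, and the limit of Section \ref{S4} can be taken as before. So the formula also holds in the variables of Theorems \ref{T1} and \ref{T2}. There one takes $h^{-3}=2N(1+r)^2$, with $r=0$ for $a$ fixed, $r=(\eta-1)/(\eta+1)$ for $a=\alpha N$, and $r=1$ in the Gaussian case.

\begin{remark}
For $\beta=2$ the product of differences is $-(v_1-v_2)^2$, so the integral reduces to derivatives of the Airy function. The correction term becomes
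\[
\frac{h^2}5\Big((3-6r^2)\,x^2\Ai(x)^2+(4r^2-2)\,x\Ai'(x)^2+(2+r^2)\,\Ai(x)\Ai'(x)\Big).
\]
At the three values of $r$ above, this agrees with the results of \cite{Ch06,FT18} as listed in \cite[\S2]{FT19}.
\end{remark}

\end{document}
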